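\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\C{\mathbb C}\def\bA{\mathbb A}
\def\cE{\mathcal E}\def\cO{\mathcal O}\def\cW{\mathcal W}\def\cD{\mathcal D}\def\cI{\mathcal I}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\l{\mathfrak l}\def\m{\mathfrak m}
\def\z{\mathfrak z}\def\k{\mathfrak k}\def\sl{\mathfrak{sl}}
\def\sE{\mathsf E}\def\sF{\mathsf F}\def\sH{\mathsf H}\def\sP{\mathsf P}\def\sU{\mathsf U}
\def\ab{\mathrm{ab}}\def\pt{\{\mathrm{pt}\}}\def\hot{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Ext}{Ext}

\title[Non-induced multiplicity free primitive ideals]{On 1-dimensional representations of finite W-algebras and the non-induced multiplicity free primitive ideals}
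\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Premet and Topley described the multiplicity free primitive ideals attached to all but seven of the induced nilpotent orbits in simple Lie algebras. For each of these seven orbits we determine the largest commutative quotient of the finite $W$-algebra. It follows that, over all simple Lie algebras and all induced orbits, exactly five multiplicity free primitive ideals are not induced. Two were found by Brown and Goodwin, and the other three occur in type $E_8$. The proof attaches a Calogero--Moser operator to each 1-dimensional representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with adjoint group $G$, and let $\cO_e$ be the orbit of a nilpotent element $e\in\g$. The 1-dimensional representations of the finite $W$-algebra $U(\g,e)$ form an affine variety $\cE$, the maximal spectrum of the largest commutative quotient $U(\g,e)^{\ab}$. The component group $\Gamma$ of $G^e$ acts on this quotient, and we write $U(\g,e)^{\ab}_\Gamma$ for the algebra of functions on the fixed subscheme. By work of Losev \cite{LoQS,LoFD}, the points of $\cE^\Gamma$ correspond bijectively to the primitive ideals $I$ of $U(\g)$ which have associated variety $\overline{\cO}_e$ and are \emph{multiplicity free}, meaning that $\gr(U(\g)/I)$ has multiplicity one along $\cO_e$.

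We first recall what is known about these ideals. Premet showed that $\cE^\Gamma$ is never empty \cite{PrMF}, and the classification for rigid orbits was finished by Premet and Stewart \cite{PS}. For induced orbits, Premet and Topley proved that $U(\g,e)^{\ab}_\Gamma$ is a polynomial algebra, and that each multiplicity free primitive ideal is induced from a completely prime primitive ideal of a proper Levi subalgebra \cite[Theorems 2, 4 and 5]{PT}. They had to exclude seven orbits:
\begin{equation}\label{e:seven}
\begin{gathered}
F_4\colon C_3(a_1);\qquad E_6\colon A_3+A_1;\qquad E_7\colon D_6(a_2);\\
E_8\colon E_6(a_3)+A_1,\ D_6(a_2),\ E_7(a_5),\ E_7(a_2).
\end{gathered}
\end{equation}
Brown and Goodwin found $\cE$ by computer for the first two, and obtained a non-induced multiplicity free primitive ideal for each \cite[Theorem 1.1]{BG}. The five orbits in $E_7$ and $E_8$ were left open. The expectation that the results of \cite{PT} fail for all seven is recorded by Goodwin, Topley and Westaway in \cite[\S1.1]{GTW}.

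Our main theorem completes the classification.

\begin{Theorem}\label{T:main}
Let $(\g,\cO)$ be one of
$$(F_4,C_3(a_1)),\quad (E_6,A_3+A_1),\quad (E_8,E_6(a_3)+A_1),\quad (E_8,D_6(a_2)),\quad (E_8,E_7(a_5)).$$
Then exactly one multiplicity free primitive ideal of $U(\g)$ with associated variety $\overline\cO$ is not induced from a primitive ideal of a proper Levi subalgebra.

Apart from these five ideals, every multiplicity free primitive ideal attached to an induced nilpotent orbit in a simple Lie algebra is induced from a completely prime primitive ideal of a proper Levi subalgebra.
\end{Theorem}

The central characters of the five ideals are given in Proposition~\ref{P:central}. We deduce Theorem~\ref{T:main} from the following result.

\begin{Theorem}\label{T:structure}
For each orbit in \eqref{e:seven}, the algebras $U(\g,e)^{\ab}$ and $U(\g,e)^{\ab}_\Gamma$ are reduced, $\cE$ is as listed in Section~\ref{S:results}, and
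$$\cE^\Gamma\cong\C^r\sqcup\C^{r-1}.$$
Here $r=2$ for $(E_7,D_6(a_2))$, $r=3$ for $(E_8,E_7(a_2))$, and $r=1$ otherwise.
\end{Theorem}

So polynomiality fails in all seven cases, while the reducedness suggested in \cite[\S1.5]{PT} holds. We also determine $U(\g,e)^{\ab}$ for the orbit $E_8(a_7)$. For classical $\g$ the whole of $\cE$ is studied by Topley in \cite{To}. We do not describe the points outside $\cE^\Gamma$ for the remaining orbits of $E_7$ and $E_8$ that lie in several sheets.

Each of the seven orbits lies in a special piece whose transverse slice is a quotient of a symplectic vector space by $S_3$, $S_4$ or $S_5$, by a theorem of Fu, Juteau, Levy and Sommers \cite{FJLS}. We show that a point of $\cE$ gives an action, by differential operators, of the $W$-algebra of the smallest orbit in that piece. One generator acts as a Calogero--Moser operator for particles of unequal masses, and an $\sl_2$-relation gives equations for its coupling constants. We construct enough solutions by using Feigin's restriction of Calogero--Moser operators \cite{Fe}. No new computer calculations are needed, although the results quoted from \cite{FJLS,dG,dGE} rely on some.

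Section~\ref{S:background} contains the background, and Section~\ref{S:method} sets up the method. In Section~\ref{S:results} we list the varieties and prove Theorem~\ref{T:structure}. Theorem~\ref{T:main} is proved in Section~\ref{S:induction}, and Section~\ref{S:components} compares the components of $\cE$ with the sheets of $\g$.

\section{Background on $U(\g,e)$ and special pieces}\label{S:background}

\subsection{Generators, completions and ideals}
Put $\cW=U(\g,e)$ and $B=\cW^{\ab}$, with their Kazhdan filtrations $F_\bullet$. Then $\gr\cW=\C[S]$, where $S$ is the Slodowy slice. An $\sl_2$-triple through $e$ gives a grading $\g=\bigoplus\g(j)$, and $\g^e(j)$ supplies the PBW generators of degree $j+2$.

The linear part of the Poisson bracket on $\C[S]$ is the bracket of $\g^e$. By induction on degree, homogeneous Lie generators of $\g^e$ therefore lift to Poisson generators of $\C[S]$ and to algebra generators of $\cW$. For the same reason, the quotient of $\C[S]$ by the ideal generated by all brackets is generated by $c(e):=\dim\g^e/[\g^e,\g^e]$ homogeneous elements. This quotient maps onto $\gr B$.

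For a filtered algebra $A$, let $A_\hbar$ be its Rees algebra and $A_\hbar^{\wedge p}$ the completion at a point $p\in\Spec\gr A$. For a symplectic space $V$, let $\bA_V$ be the completed Weyl algebra with relations $[v,v']=\hbar^2\omega(v,v')$. Filter $U=U(\g)$ with $\g$ in degree 2, and identify $\g^*$ with $\g$. We use the following facts from \cite{LoQS,LoFD}; see also \cite[\S3]{LoQO}.

There is an isomorphism of $\C[[\hbar]]$-algebras
\begin{equation}\label{e:decomp}
U_\hbar^{\wedge e}\cong\bA_V\hot\cW_\hbar^{\wedge e},\qquad \dim V=\dim\cO_e,
\end{equation}
equivariant for the Kazhdan $\C^\times$-action and the reductive centralizer of $e$. For an ideal $J$ of $U$, there is an ideal $J_\dagger$ of $\cW$ such that \eqref{e:decomp} matches the closures of $J_\hbar$ and $\bA_V\otimes(J_\dagger)_\hbar$. The ideal $\gr J_\dagger$ is the restriction of $\gr J$ to $S$. There is a map $K\mapsto K^\dagger$ in the other direction, with $J\subseteq K^\dagger$ if and only if $J_\dagger\subseteq K$, and it preserves intersections with the centre.

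Each primitive ideal with associated variety $\overline\cO_e$ is $\Ann(M)^\dagger$ for a finite dimensional simple $\cW$-module $M$, unique up to the action of $\Gamma$. For $\eta\in\cE$ put $I_\eta=(\ker\eta)^\dagger$. If $\eta\in\cE^\Gamma$, then $(I_\eta)_\dagger=\ker\eta$.

\subsection{Induced families}\label{ss:families}
Let $Q\subsetneq G$ be a parabolic subgroup with Levi subalgebra $\m$, and suppose that $\cO_e$ is induced from the orbit of $e_\m\in\m$. Losev defines an exact, dimension preserving functor $\Ind$ from finite dimensional $U(\m,e_\m)$-modules to $\cW$-modules. It satisfies
\begin{equation}\label{e:ind}
\Ann(\Ind M)^\dagger=\cI(\Ann(M)^\dagger),
\end{equation}
where $\cI$ is parabolic induction of ideals, and it gives a finite morphism on 1-dimensional modules \cite[Theorem 1.2.1, Corollary 6.4.2, Theorem 6.5.2]{LoPI}.

Twist a fixed 1-dimensional module by all characters of $\z(\m)$, and induce. This gives a closed irreducible subset of $\cE$ of dimension $\dim\z(\m)$, which we call an \emph{induced family}. Its central characters are represented by a translate of $\z(\m)^*$.

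If the induction is birational, that is $G^e\subseteq Q$, then $\Ind$ takes points fixed by the component group of $e_\m$ to $\Gamma$-fixed points; see \cite[\S6]{LoPI} and \cite[\S5]{PT}. In that case $\cE^\Gamma$ contains an induced family, by \cite{PrMF}. Every orbit in \eqref{e:seven} is birationally induced \cite[Proposition 3.1]{Fu}.

\subsection{The special pieces}
Table~\ref{t:cases} gives the special orbit $\cO^+$ and the smallest orbit $\cO_{e'}$ of the special piece containing each orbit in \eqref{e:seven}. The orbit $\cO^+$ is even. We let $\l$ be the degree zero part of its grading, and put $r=\dim\z(\l)$.

\begin{table}[ht]
\begin{tabular}{cccccll}
$\g$&$\cO^+$&$\cO_{e'}$&$n$&$r$&$\mu$&$\cO_\mu$\\ \hline
$E_6$&$D_4(a_1)$&$2A_2+A_1$&3&1&$(2,1)$&$A_3+A_1$\\
$E_7$&$E_7(a_5)$&$A_5+A_1$&3&2&$(2,1)$&$D_6(a_2)$\\
$E_8$&$E_8(b_5)$&$E_6+A_1$&3&3&$(2,1)$&$E_7(a_2)$\\
$F_4$&$F_4(a_3)$&$A_2+\tilde A_1$&4&1&$(2,1,1)$&$C_3(a_1)$\\
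$E_8$&$E_8(a_7)$&$A_4+A_3$&5&1&$(3,1,1)$&$E_6(a_3)+A_1$\\
&&&&&$(2,2,1)$&$D_6(a_2)$\\
&&&&&$(2,1,1,1)$&$E_7(a_5)$
\end{tabular}
\smallskip
\caption{}\label{t:cases}
\end{table}

Write $\cW'$, $S'$ and $J_\ddagger$ for the analogues of $\cW$, $S$ and $J_\dagger$ at $e'$. Let $\h=\{x\in\C^n\mid\sum x_\alpha=0\}$. By the Main Theorem of \cite{FJLS} and the remarks following it, there is a graded Poisson isomorphism
$$\Sigma:=S'\cap\overline{\cO^+}\cong T^*\h/S_n,$$
where the coordinates $x_\alpha,y_\alpha$ on $T^*\h$ have degree 1. The stratum with stabilizer $S_\mu=\prod S_{\mu_i}$ is $S'\cap\cO_\mu$ for a nilpotent orbit $\cO_\mu$. These orbits are as in the table, and $\cO_{(1^n)}=\cO^+$.

In each case $\g^{e'}(0)\cong\sl_2$ \cite[\S13.1]{Ca}, and this embeds in $F_2\cW'$. Let $V(j)$ be its simple module of highest weight $j$. Since $\C[S']$ maps onto $\C[\Sigma]$, we can choose a standard basis $\sE,\sH,\sF$ of $\sl_2$, and a highest weight vector $\sP\in F_3\cW'$ of weight 3, whose symbols on $\Sigma$ are
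$$\tfrac12\sum x_\alpha^2,\qquad \sum x_\alpha y_\alpha,\qquad -\tfrac12\sum y_\alpha^2,\qquad \sum x_\alpha^3.$$
In particular
\begin{equation}\label{e:serre}
(\ad\sF)^4\sP=0.
\end{equation}

\begin{Lemma}\label{L:gens}
\emph{(a)} If $n=3$, then $\g^{e'}$ is generated by $\sl_2$, a copy of $V(3)$ in degree 1, and copies of $V(0)$ and $V(1)$.

\emph{(b)} If $n\ge4$, then $\sE,\sF,\sP$ generate $\cW'$. In type $E_6$ they do so together with one highest weight vector of weight 1.
\end{Lemma}

\begin{proof}
(a) Use the decomposition $\g=\g_2\oplus\k\oplus(\C^7\otimes Y)$, where $\k$ has type $A_2$, $C_3$ or $F_4$ and $\dim Y=8$, $14$ or $26$. We can take $e'=e_\theta+e_0$, with $e_\theta$ a long root vector of $\g_2$ and $e_0$ regular nilpotent in $\k$. Then our $\sl_2$ is the short root subalgebra of $\g_2$ orthogonal to $\theta$, and $\g_2^{e_\theta}=\sl_2\oplus\g_2(1)\oplus\C e_\theta$ with $\g_2(1)\cong V(3)$. The grading defined by $\theta$ gives $\C^7=N_{-1}\oplus N_0\oplus N_1$, with $N_{\pm1}\cong V(1)$ and $N_0\cong V(2)$. So it is enough to generate $N_0\otimes Y^{e_0}$.

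The Jordan blocks of $e_0$ on $Y$ have sizes $(5,3)$, $(9,5)$ or $(17,9)$. Thus any $y\in Y^{e_0}$ has the form $e_0y'$. For $v\in N_{-1}$, the element $v\otimes y-e_\theta v\otimes y'$ lies in the $V(1)$-isotypic part of $\g^{e'}$. Applying $z\in\g_2(1)$ to it gives $zv\otimes y$, and $\g_2(1)N_{-1}=N_0$.

(b) In these cases $e'$ is reachable, so $\g^{e'}$ is generated in degrees 0 and 1 \cite[\S1.2, \S2]{dG}. From the weighted Dynkin diagrams, $\dim\g^{e'}(1)=\dim\g(1)-\dim\g(3)$ equals $6-2$ in $F_4$, $24-20$ in $E_8$, and $12-6$ in $E_6$. The module generated by $\sP$ accounts for four dimensions. In $E_6$, the decomposition in (a) shows that the other two form a copy of $V(1)$.
\end{proof}

\subsection{Cherednik algebras}
Let $\sU_c$ be the spherical rational Cherednik algebra of $(S_n,\h)$ in its Dunkl representation \cite{EG}. It quantizes $\C[\Sigma]$, and it is generated by the symmetric polynomials and
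$$L_c=\Delta-2c\sum_{\alpha<\beta}\frac{\partial_\alpha-\partial_\beta}{x_\alpha-x_\beta}.$$
Indeed, repeated commutators of $L_c$ with power sums have the polarized power sums as symbols, and these generate $\C[\Sigma]$.

Let $Q^+$ be the parabolic subgroup defined by the grading of $\cO^+$. For $\lambda\in\z(\l)^*$, let $J_\lambda$ be the annihilator of the $\g$-module induced from the character $\rho_\l+\lambda-\rho$ of its Lie algebra. The central character of $J_\lambda$ is $\rho_\l+\lambda$. The next statement combines known results.

\begin{Proposition}\label{P:cherednik}
There is a nonzero linear function $t$ on $\z(\l)^*$ such that $\cW'/(J_\lambda)_\ddagger\cong\sU_{t(\lambda)-1/2}$ as filtered quantizations of $\C[\Sigma]$. The isomorphism sends $\sF$ to $-\frac12L_{t(\lambda)-1/2}$.
\end{Proposition}

\begin{proof}
The preimage $\widetilde\Sigma$ of $S'$ in $T^*(G/Q^+)$ is the Hilbert--Chow resolution of $\Sigma$; see \cite[\S0.2]{FJLS}. The algebra $U/J_\lambda$ embeds in the twisted differential operators on $G/Q^+$. Hence $\cW'/(J_\lambda)_\ddagger$ embeds in the corresponding parabolic $W$-algebra. By \cite[\S5]{LoIQ}, this is the algebra of global sections of the quantization of $\widetilde\Sigma$ whose period is the restriction of $\lambda\in H^2(G/Q^+,\C)$. Its associated graded algebra is $\C[\Sigma]$, a quotient of $\C[S']$, so the embedding is a filtered isomorphism.

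For a suitable linear coordinate on $H^2(\widetilde\Sigma,\C)\cong\C$, the quantization with period $c+\frac12$ has global sections $\sU_c$ \cite[\S6]{LoIQ}. The restriction map on $H^2$ is nonzero, since an ample class has positive degree on an exceptional curve. Finally, $\sl_2$-triples in filtered degree 2 are determined by their symbols.
\end{proof}

\section{The method}\label{S:method}

\subsection{Realizations}
Let $\mu=(\mu_1,\dots,\mu_k)$ be a partition of $n$, and let $e\in\cO_\mu$. Divide $\{1,\dots,n\}$ into \emph{clusters} of sizes $\mu_i$. The points of $\h$ that are constant on clusters form
$$\h_\mu=\{x\in\C^k\mid\textstyle\sum\mu_ix_i=0\},$$
with quadratic form $\sum\mu_ix_i^2$ and Laplacian $\Delta_\mu$. Put $\nu_i=1/\mu_i$ and $x_{ij}=x_i-x_j$.

Fix $a\in\h_\mu$ with distinct coordinates. Let $\cD$ be the algebra of differential operators on the formal neighbourhood of $a$ in $\h_\mu$, filtered by twice the order. The map $T^*\h_\mu\to S'$ identifies the formal neighbourhood of $(a,0)$ with that of its image $p$ in the symplectic leaf $S'\cap\cO_\mu$.

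We refilter $\cW'$ by giving degree $d-j$ to an element of $F_d\cW'$ of $\sH$-weight $j$. Then the pullback $\C[S']\to\gr\cD$ is graded. A \emph{realization of type $\mu$} is a filtered homomorphism $\cW'\to\cD$ whose associated graded map is this pullback. For example, Proposition~\ref{P:cherednik} gives realizations of type $(1^n)$.

\begin{Proposition}\label{P:universal}
There is a filtered homomorphism $\Phi:\cW'\to B\otimes\cD$ with the following properties, where $\Phi_\eta=(\eta\otimes1)\Phi$ for $\eta\in\cE$.
\begin{enumerate}
\item[(i)] Each $\Phi_\eta$ is a realization of type $\mu$, and every such realization is conjugate to some $\Phi_\eta$ by an invertible function.
\item[(ii)] The image of $\gr\Phi$ is dense in the completion of $\gr B\otimes\gr\cD$ at the point given by the augmentation and $(a,0)$. In particular, evaluation at $(a,0)$ maps this image onto $\gr B$.
\item[(iii)] For an ideal $J$ of $U$, we have $\Phi_\eta(J_\ddagger)=0$ if and only if $J\subseteq I_\eta$.
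\end{enumerate}
\end{Proposition}

\begin{proof}
The new degrees come from a $\C^\times$-action which fixes $p$. All maps below are equivariant for this action.

Apply \eqref{e:decomp} at $e'$, with symplectic space $V'$. Expand a Kazhdan homogeneous element of $U_\hbar$ in ordered monomials in a weight basis of $V'$. The coefficients are homogeneous, so they lie in $\cW'_\hbar$. Products of such expansions converge $\hbar$-adically in each coefficient, so we obtain a homomorphism $U_\hbar\to\bA_{V'}\hot(\cW'_\hbar)^{\wedge p}$. The coefficients of the elements of $J_\hbar$ generate $(J_\ddagger)_\hbar$.

Modulo $\hbar$, the expansion is a morphism $\widehat{V'}\times S'\to\g$. Its Jacobian along $S'$ is Kazhdan homogeneous and nonzero at $e'$, hence a nonzero constant. The image of $(0,p)$ lies in $\cO_\mu$: this follows from the description of $\gr J_\ddagger$, as every nilpotent orbit closure is an associated variety. Taking this image as $e$, we get
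\begin{equation}\label{e:atp}
U_\hbar^{\wedge e}\cong\bA_{V'}\hot(\cW'_\hbar)^{\wedge p}.
\end{equation}

Choose a homogeneous $\sl_2$-triple through $e$. Our $\C^\times$-action then differs from the Kazhdan action at $e$ by a cocharacter of the reductive centralizer, and this cocharacter acts trivially on $B$. So \eqref{e:decomp} gives an equivariant surjection
$$U_\hbar^{\wedge e}\to\overline U:=\bA_V\hot\widehat B,$$
where $\widehat B$ is the completed Rees algebra of $B$.

The completed Rees algebra $\widehat\cD$ of $\cD$ is a completed Weyl algebra. By the equivariant quantum Darboux theorem, the coordinates on the leaf through $p$ lift to an embedding $\widehat\cD\to(\cW'_\hbar)^{\wedge p}$. The resulting $\widehat B$-linear map $\bA_{V'}\hot\widehat\cD\hot\widehat B\to\overline U$ is an isomorphism. Indeed, both sides are topologically free over $\widehat B$. Modulo its maximal ideal, the $\dim V$ Weyl generators have nondegenerate Poisson brackets, so they are coordinates on $\widehat V$.

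Taking centralizers of $\bA_{V'}$ now gives a surjection $(\cW'_\hbar)^{\wedge p}\to\widehat\cD\hot\widehat B$. The $\C^\times$-finite part of the target is the Rees algebra of $B\otimes\cD$. We define $\Phi$ by restricting to $\cW'_\hbar$ and setting $\hbar=1$. Then (ii) and the first half of (i) hold by construction. For (iii), the composite $U_\hbar\to\overline U\xrightarrow{\eta}\bA_V$ kills $J_\hbar$ exactly when $\eta(J_\dagger)=0$. By \eqref{e:atp}, it also does so exactly when $\Phi_\eta(J_\ddagger)=0$.

Finally, let $\Psi$ be a realization. Completing its Rees map gives a surjection $U_\hbar^{\wedge e}\to\bA_{V'}\hot\widehat\cD$. This restricts to an isomorphism on $\bA_V$, so it maps $\cW_\hbar^{\wedge e}$ to the centre $\C[[\hbar]]$. By equivariance the latter map comes from some $\eta\in\cE$. Thus $\Psi$ and $\Phi_\eta$ differ by a filtered automorphism of $\cD$ that is trivial on $\gr\cD$. Such an automorphism fixes functions and shifts vector fields by a closed 1-form, so it is conjugation by an invertible function.
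\end{proof}

\subsection{Restriction}
The next lemma applies Feigin's construction \cite{Fe}, and we include the short proof.

Partition $\{1,\dots,n\}$ into \emph{blocks} $b$, each a union of clusters, and choose $c_b\in\C$ for each block. Put $c_{\alpha\beta}=c_b$ if $\alpha,\beta\in b$, and $c_{\alpha\beta}=0$ if they lie in different blocks. Define $c_{ij}$ for two clusters in the same way, and let
$$L_{\mathbf c}=\Delta-2\sum_{\alpha<\beta}c_{\alpha\beta}\frac{\partial_\alpha-\partial_\beta}{x_\alpha-x_\beta}.$$
Conjugation by $\prod x_{\alpha\beta}^{c_{\alpha\beta}}$ turns this into $\Delta-\sum 2c_{\alpha\beta}(c_{\alpha\beta}+1)x_{\alpha\beta}^{-2}$.

\begin{Lemma}\label{L:restrict}
Assume that $c_b=1/\mu_i$ whenever $b$ contains a cluster of size $\mu_i>1$. Let $\Psi$ be a realization of type $(1^n)$ with $\Psi(\sF)=-\frac12L_{\mathbf c}$, whose image lies in the algebra generated by $L_{\mathbf c}$ and the symmetric polynomials.

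Then there is a realization $\overline\Psi$ of type $\mu$ with $\ker\Psi\subseteq\ker\overline\Psi$ and $\overline\Psi(\sF)=-\frac12(\Delta_\mu-u)$. Here $u$ is a rational function, and along $x_{ij}=0$ we have
$$u=m_{ij}(m_{ij}+1)(\nu_i+\nu_j)x_{ij}^{-2}+O(x_{ij}^{-1}),\qquad m_{ij}:=c_{ij}\mu_i\mu_j.$$
\end{Lemma}

\begin{proof}
The operator $L_{\mathbf c}$ acts on the algebra $A$ of $S_\mu$-invariant formal functions at $a\in\h$. Let $K\subseteq A$ be the ideal of $\h_\mu$, and let $z_i$ be the vector of relative coordinates in the $i$th cluster. An element of $K$ has the form $f=\sum f_i|z_i|^2+O(z^3)$, where the $f_i$ are functions on $\h_\mu$. Therefore
$$(L_{\mathbf c}f)|_{\h_\mu}=\sum_i2(\mu_i-1)(1-c_{ii}\mu_i)f_i=0.$$
So $\cW'$ acts on $A/K$, the algebra of formal functions on $\h_\mu$.

The symbol of an operator of order $d$, evaluated at $df$, is computed by its $d$-fold commutator with $f$. For $f\in A$, the gradient of $f$ along $\h_\mu$ is tangent to $\h_\mu$. Hence symbols restrict, and the action on $A/K$ is a realization of type $\mu$.

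Along $\h_\mu$ we have $\partial_\alpha f=\nu_i\partial_i f$ for $\alpha$ in the $i$th cluster. So $L_{\mathbf c}$ acts as $\Delta_\mu-2\nabla\log\varphi\cdot\nabla$, where $\varphi=\prod x_{ij}^{m_{ij}}$. Conjugating by $\varphi$ gives $u=|\nabla\log\varphi|^2-\Delta_\mu\log\varphi$, which has the stated poles.
\end{proof}

\subsection{The equations}
From now on $\mu$ is either a partition from Table~\ref{t:cases} or $(1^n)$ with $n\ge4$.

\begin{Proposition}\label{P:equations}
We can choose $\Phi$ so that
$$\Phi(\sF)=-\frac12\Big(\Delta_\mu-\sum_{i<j}\frac{(\nu_i+\nu_j)g_{ij}}{x_{ij}^2}\Big)$$
for some $g_{ij}=g_{ji}\in F_4B$. For distinct $i,j,l$ these elements satisfy
\begin{equation}\label{e:rels}
(\nu_i-\nu_j)g_{ij}(g_{ij}-2)=0,\qquad
g_{ij}\big(\nu_i(\nu_i+\nu_l)g_{il}-\nu_j(\nu_j+\nu_l)g_{jl}\big)=0.
\end{equation}
\end{Proposition}

The second equation is a form of the locus condition of Chalykh, Feigin and Veselov \cite{CFV}.

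\begin{proof}
The elements $\sE$ and $\sP$ have degree 0, so $\Phi(\sE)=\frac12\sum\mu_ix_i^2$ and $\Phi(\sP)=\sum\mu_ix_i^3$. Also $-2\Phi(\sF)=\Delta_\mu+\xi-u$, where $\xi$ is a vector field with coefficients in $F_2B$, and $u$ is a function with coefficients in $F_4B$.

We first remove $\xi$. If $n=3$ there is one variable, and a filtered $B$-linear automorphism $\partial\mapsto\partial+b(x)$ does this. If $n\ge4$, then $\g^e/[\g^e,\g^e]$ is concentrated in degree 2 \cite[\S3]{dG}, so $F_2B=\C$. Thus $\xi$ is the same for all $\Phi_\eta$. Proposition~\ref{P:cherednik} and Lemma~\ref{L:restrict}, with a single block, give a realization with no first order term. By Proposition~\ref{P:universal}(i), $\xi$ can therefore be removed by conjugation. Both changes preserve (i)--(iii).

Now $\Phi(\sH)$ is the Euler field plus a constant, so $u$ is homogeneous of degree $-2$. Extend $u$ to the formal neighbourhood of $a$ in $\C^k$ so that it is invariant under translation along $(1,\dots,1)$. On $\C^k$ put
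$$L=\sum\nu_i\partial_i^2-u,\qquad p_3=\sum\mu_ix_i^3,\qquad D=\sum x_i^2\partial_i.$$
In terms of the centre of mass $X$, we have $L=-2\Phi(\sF)+n^{-1}\partial_X^2$ and $p_3=\Phi(\sP)+6X\Phi(\sE)+nX^3$. So \eqref{e:serre} and $(\ad\sF)^3\sE=0$ give $(\ad L)^4p_3=0$.

Let subscripts on $u$ denote partial derivatives. We compute
\begin{align*}
\tfrac16[L,p_3]&=D+\sum x_i,\\
\tfrac16(\ad L)^2p_3&=4\sum\nu_i\partial_ix_i\partial_i+D(u),\\
Z:=\tfrac16(\ad L)^3p_3&=\sum\big(8\nu_i^2\partial_i^3+2\nu_ib_i\partial_i+\nu_i\partial_i(b_i)\big),
\end{align*}
where $b_i=6x_iu_i+D(u_i)$. For $i\ne j$, the coefficient of $\partial_i\partial_j$ in $[L,Z]=0$ gives
$$4(x_i+x_j)u_{ij}+D(u_{ij})=0.$$
Differentiating with respect to a third variable gives $(4x_i+4x_j+2x_l)u_{ijl}+D(u_{ijl})=0$. Interchanging $j$ and $l$ and subtracting, we get $u_{ijl}=0$.

So $u_{ij}$ depends only on $x_{ij}$, and by homogeneity $u_{ij}=-6a_{ij}x_{ij}^{-4}$ with $a_{ij}\in F_4B$. The function $u-\sum a_{ij}x_{ij}^{-2}$ is translation invariant and has zero mixed derivatives, so all its second derivatives vanish. It is homogeneous of degree $-2$, so it is zero.

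It follows that $b_i=-6\sum_{j\ne i}a_{ij}x_{ij}^{-2}$. Applying $[L,Z]=0$ to the constant function 1 gives
$$24\sum_{i<j}a_{ij}\bigg(\frac{(\nu_i-\nu_j)(a_{ij}-2\nu_i-2\nu_j)}{x_{ij}^5}
+\frac1{x_{ij}^3}\sum_{l\ne i,j}\Big(\frac{\nu_ia_{il}}{x_{il}^2}-\frac{\nu_ja_{jl}}{x_{jl}^2}\Big)\bigg)=0.$$
Only the $(i,j)$ summand can have a pole of order more than 2 along $x_{ij}=0$. Put $a_{ij}=(\nu_i+\nu_j)g_{ij}$. The poles of orders 5 and 3 then give \eqref{e:rels}.
\end{proof}

We fix $\Phi$ in this form. The realization $\overline\Psi$ of Lemma~\ref{L:restrict} has no first order term, so the conjugating function in Proposition~\ref{P:universal}(i) is constant. Hence
\begin{equation}\label{e:points}
\overline\Psi=\Phi_\eta\quad\text{for some $\eta\in\cE$ with}\quad g_{ij}(\eta)=m_{ij}(m_{ij}+1).
\end{equation}

\section{Results}\label{S:results}

We list the varieties first and then give the proofs. The answers for $\cE$ and $\cE^\Gamma$ in types $F_4$ and $E_6$ agree with the computations in \cite{BG}.

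\subsection*{$E_6\colon A_3+A_1$;\quad $E_7\colon D_6(a_2)$;\quad $E_8\colon E_7(a_2)$} $ $
\begin{itemize}
\item $\Gamma$ is trivial.
\item $\cE$ is isomorphic to $\C\sqcup\pt$, to $\C^2\sqcup\C$ and to $\C^3\sqcup\C^2$ respectively.
\end{itemize}

\subsection*{$F_4\colon C_3(a_1)$;\quad $E_8\colon E_6(a_3)+A_1$;\quad $E_8\colon D_6(a_2)$} $ $
\begin{itemize}
\item $\cE$ is the disjoint union of a line and three points.
\item $\Gamma\cong S_2$ exchanges two of the points and fixes everything else.
\item $\cE^\Gamma\cong\C\sqcup\pt$.
\end{itemize}

\subsection*{$E_8\colon E_7(a_5)$} $ $
\begin{itemize}
\item $\cE$ is the disjoint union of a set of four concurrent lines, three further lines, and four points.
\item $\Gamma\cong S_3$ fixes one of the concurrent lines pointwise, and one of the points. The other nine components form three orbits of size three.
\item $\cE^\Gamma\cong\C\sqcup\pt$.
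\end{itemize}

\subsection*{$E_8\colon E_8(a_7)$} $ $
\begin{itemize}
\item $\cE$ is the union of 25 planes and 6 lines through the origin of $\C^{10}$.
\end{itemize}

\subsection{The cases $n\ge4$}
Let $R_\mu$ be the commutative algebra with generators $g_{ij}=g_{ji}$ and relations \eqref{e:rels}. The group $N_\mu$ of permutations of equal parts of $\mu$ acts on it.

For $\mu=(1^s)$ the relations are $g_{ij}(g_{il}-g_{jl})=0$. At a solution, the graph with edges $\{ij\mid g_{ij}\ne0\}$ is a disjoint union of complete graphs, and $g_{ij}$ is constant on each. So the solutions form a union of linear spaces $V_\Pi$, indexed by the set partitions $\Pi$ of $\{1,\dots,s\}$, with one coordinate for each block of size at least 2. The irreducible components correspond to the $\Pi$ with at most one singleton.

The algebra $R_{(1^s)}$ is reduced. To see this, view a monomial as a multigraph. The relations let us slide an edge along an adjacent one, so each connected component can be made into a star centred at its least vertex. Also $g_{ij}^2g_{il}=g_{ij}g_{jl}g_{il}=g_{ij}g_{il}^2$. Thus a monomial is determined in $R_{(1^s)}$ by its partition into connected components and the number of edges in each. Monomials with distinct data are linearly independent as functions: given a linear relation, restrict it to $V_\Pi$ for a finest $\Pi$ that occurs.

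For the other $\mu$, reorder the parts so that $\mu_1=\dots=\mu_{k-1}\ne\mu_k$, and put $q=\mu_1/\mu_k$. By \eqref{e:rels}, the elements $\varepsilon_i=g_{ik}/2$ are idempotents, and $\varepsilon_i(g_{ij}-q(q+1)\varepsilon_j)=0$. Consider the factor of $R_\mu$ in which $\varepsilon_i=1$ exactly for $i\in T$. There $g_{ij}=q(q+1)$ if $i,j\in T$, and $g_{ij}=0$ if just one of $i,j<k$ lies in $T$. The relations that remain are those of $R_{(1^s)}$ on the other indices. So
\begin{equation}\label{e:product}
R_\mu\cong\prod_{T\subseteq\{1,\dots,k-1\}}R_{(1^{k-1-|T|})}.
\end{equation}
The spectrum of $R_{(1^s)}$ is a point for $s\le1$, a line for $s=2$, and four concurrent lines for $s=3$. Thus $R_\mu$ is reduced, and its spectrum is the variety listed above.

\begin{Proposition}\label{P:big}
If $n\ge4$, then $B\cong R_\mu$. Each $N_\mu$-orbit in $\cE$ lies in a single $\Gamma$-orbit.
\end{Proposition}

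\begin{proof}
Let $B_0\subseteq B$ be generated by the $g_{ij}$, with the induced filtration. Lemma~\ref{L:gens}(b) gives $\Phi(\cW')\subseteq B_0\otimes\cD$, so $\gr B_0=\gr B$ by Proposition~\ref{P:universal}(ii). Thus $R_\mu$ maps onto $B$.

The same lemma shows that the operators in $\Phi_\eta(\cW')$ have rational coefficients, with poles only where some $x_{ij}$ vanishes. So for $\sigma\in N_\mu$, the map $\sigma\circ\Phi_\eta$ is a realization with the same kernel and permuted coupling constants. By Proposition~\ref{P:universal}(i) and (iii), $\cE$ is $N_\mu$-stable and $I_{\sigma\eta}=I_\eta$. This proves the second assertion. As $R_\mu$ is reduced, it remains to show that every solution of \eqref{e:rels} lies in $\cE$.

First let $\mu=(1^n)$. By \cite{dGE}, the orbit $F_4(a_3)$ is induced from Levi subalgebras of types $B_2$, $A_2+\tilde A_1$ and $\tilde A_2+A_1$. The orbit $E_8(a_7)$ is induced from types $D_6$, $A_5+A_1$, $D_5+A_2$ and $A_4+A_3$. We get induced families of dimensions $2,1,1$ and $2,2,1,1$ respectively. In each list, no Levi subalgebra is conjugate to a subalgebra of another. Comparing central characters, no family lies in an $S_n$-translate of another.

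The $S_n$-orbits of components of $\Spec R_\mu$ have block sizes $(2,2)$, $(3,1)$, $(4)$ for $n=4$, and $(2,2,1)$, $(3,2)$, $(4,1)$, $(5)$ for $n=5$. Their dimensions are also $2,1,1$ and $2,2,1,1$. So the translates of the 2-dimensional families give all the planes, and then the translates of the other families give all the lines.

Now let $\mu\ne(1^n)$. By the case just proved and Lemma~\ref{L:gens}(b), the realization $\Psi$ required in Lemma~\ref{L:restrict} exists for every choice of blocks and parameters. We can therefore use \eqref{e:points}.

Suppose $\mu_1=1$, and fix $T$. Put the clusters indexed by $T\cup\{k\}$ in one block, with parameter $1/\mu_k$. Choose the remaining blocks and parameters freely. This gives every point of the factor of \eqref{e:product} indexed by $T$.

Suppose $\mu=(2,2,1)$. The same choice of first block, with all parameters equal to $\frac12$, gives the three points with $T\ne\varnothing$. The line lies in $\cE$ because $\cE$ contains an induced family.
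\end{proof}

\subsection{The cases $n=3$}
Here $\mu=(2,1)$, and we put $g=g_{12}$. By \cite[\S3]{dG}, the sheet containing $e$ has rank $r$, and
$$c(e)=r+1,\qquad c(e')=r-1.$$
Moreover, in types $E_7$ and $E_8$ the space $\g^e/[\g^e,\g^e]$ lies in degrees at least 2.

\begin{Proposition}\label{P:small}
We have $B=B/(g)\times B/(g-2)$, and the factors are polynomial algebras in $r$ and $r-1$ variables respectively.
\end{Proposition}

\begin{proof}
The decomposition follows from $g(g-2)=0$. Choose the coordinate $x$ on $\h_\mu$ so that $\Phi(\sE)=\frac12x^2$. Then $\Phi(\sF)=-\frac12(\partial^2-gx^{-2})$.

Let $w\in F_d\cW'$ be a highest weight vector of weight $j$. Then $\Phi(w)$ commutes with $x^2$ and has weight $j$, so $\Phi(w)=\kappa(w)x^j$ with $\kappa(w)\in F_{d-j}B$. We have $(\ad(\partial^2-gx^{-2}))^2x=-4gx^{-3}$, and hence
\begin{equation}\label{e:kappa}
g\,\kappa(w)=0\quad\text{if } j=1.
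\end{equation}

Let $C$ be the quotient of $\gr B$ by the degree 4 symbol of $g$ and the degree $d-1$ symbols of all $\kappa(w)$ with $j=1$. By \eqref{e:kappa}, $\gr(B/(g-2))$ is a quotient of $C$. We claim that $C$ is generated by $r-1$ elements.

The map $\gr\Phi$ gives a Poisson homomorphism $\phi:\C[S']\to C\otimes\gr\cD$, taking $\sE$ and $\sF$ to $\frac12x^2$ and $-\frac12y^2$. It maps the $V(j)$-isotypic part into $C\otimes\C[x,y]_j$, and it kills the $V(1)$-isotypic part. So its image lies in $C\otimes(\C\oplus\C[x,y]_{\ge2})$. Setting $x=y=0$ therefore gives a homomorphism $\C[S']\to C$ that kills all brackets. Its image $C_0$ is a graded subalgebra generated by $c(e')=r-1$ elements.

The Poisson generators given by Lemma~\ref{L:gens}(a) all map into $C_0\otimes\C[x,y]$. For $\sl_2$ and $V(3)$ this holds because their coefficients have degree 0, for $V(0)$ by the definition of $C_0$, and for $V(1)$ because it is killed. So the whole image of $\phi$ lies in $C_0\otimes\C[x,y]$. Proposition~\ref{P:universal}(ii) gives $C_0=C$, proving the claim. Thus $B/(g-2)$ is generated by $r-1$ elements.

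For each $\lambda$ with $t(\lambda)=1$, apply Lemma~\ref{L:restrict} to the realization from Proposition~\ref{P:cherednik}. By \eqref{e:points} and Proposition~\ref{P:universal}(iii), we get $\eta\in\cE$ with $g(\eta)=2$ and $I_\eta\supseteq J_\lambda$. These central characters fill a set of dimension $r-1$. So $B/(g-2)$ has dimension at least $r-1$, and is a polynomial algebra.

The sheet containing $e$ gives an induced family of dimension $r$, so $\dim B/(g)\ge r$. It remains to generate $B/(g)$ by $r$ elements. In types $E_7$ and $E_8$ we have $F_3B=\C$, and $g\in F_4B$ is not a scalar. So $g$ belongs to a generating set of size $c(e)=r+1$. In type $E_6$, Lemma~\ref{L:gens}(b) and Proposition~\ref{P:universal}(ii) show that $B$ is generated by $g$ and a single $\kappa(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:structure}]
The two propositions give the claims about $B$ and $\cE$. The groups $\Gamma$ are tabulated in \cite[\S13.1]{Ca}, and are trivial when $n=3$. So let $n\ge4$.

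Proposition~\ref{P:big} gives $\cE^\Gamma\subseteq\cE^{N_\mu}$. In terms of \eqref{e:product}, $\cE^{N_\mu}$ consists of the point with $T=\{1,\dots,k-1\}$, and the line with $T=\varnothing$ on which the $g_{ij}$ with $i,j<k$ are all equal. This line lies in $\cE^\Gamma$, since $\cE^\Gamma$ contains an induced family by \S\ref{ss:families}.

There are $k$ isolated points in $\cE$, and the $k-1$ points with $|T|=k-2$ lie in one $\Gamma$-orbit. As $(k,|\Gamma|)$ is $(3,2)$ or $(4,6)$, there is no orbit of size $k$. So the remaining point is fixed, and $\cE^\Gamma\cong\C\sqcup\pt$.

The fixed subscheme of a finite group is smooth wherever the ambient scheme is smooth. The only singular point of $\cE$ occurs for $E_7(a_5)$. Its tangent space is the direct sum of three lines that $\Gamma$ permutes transitively, so the fixed part has dimension at most 1. The fixed subscheme is therefore smooth there too, and $U(\g,e)^{\ab}_\Gamma$ is reduced.
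\end{proof}

\section{Parabolic induction and primitive ideals}\label{S:induction}

The idea that isolated points give non-induced ideals is due to Brown and Goodwin \cite[\S5]{BG}. We use reducedness as well, in order to cover induced modules that are sums of several copies of one 1-dimensional module.

\begin{Proposition}\label{P:noninduced}
Suppose that $\eta\in\cE^\Gamma$ is an isolated reduced point of $\Spec B$. Then $I_\eta$ is not induced from a primitive ideal of a proper Levi subalgebra.
\end{Proposition}

\begin{proof}
Suppose that $I_\eta=\cI(\Ann(M)^\dagger)$, where $M$ is a finite dimensional simple $U(\m,e_\m)$-module. By \eqref{e:ind}, the orbit induced from $e_\m$ is $\cO_e$, and $\ker\eta=(I_\eta)_\dagger$ annihilates $\Ind M$. So $\Ind M$ is a sum of copies of the 1-dimensional module $\C_\eta$.

Choose $\zeta\in\z(\m)^*$ with $(\zeta,\zeta)\ne0$. Let $M_\epsilon=M\otimes\C[\epsilon]/(\epsilon^3)$, with the action of $\z(\m)$ shifted by $\epsilon\zeta$. By exactness, every composition factor of $\Ind M_\epsilon$ is $\C_\eta$. The space $\Ext^1_\cW(\C_\eta,\C_\eta)$ is the tangent space of $\Spec B$ at $\eta$, which is zero. Hence $\Ind M_\epsilon$ is semisimple, and $\cI(\Ann(M_\epsilon)^\dagger)=I_\eta$.

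In particular the Casimir element of $\g$ is a scalar modulo this induced ideal. So its Harish-Chandra projection to the centre of $U(\m)$ acts as a scalar on $M_\epsilon$. But that projection acts by $(\lambda+\epsilon\zeta,\lambda+\epsilon\zeta)$ plus a constant, for some weight $\lambda$, and this is not a scalar.
\end{proof}

\begin{Lemma}\label{L:second}
Let $n=3$, and let $\g$ have type $E_7$ or $E_8$. Then the component $\{g=2\}$ of $\cE$ is the family induced from the isolated point for $(E_6,A_3+A_1)$.
\end{Lemma}

\begin{proof}
The orbit $\cO_e$ is induced from $(E_6,A_3+A_1)$ \cite{dGE}, and the family has dimension $r-1$. So it suffices to show that $g(\eta)\ne0$ for each $\eta$ in it.

By the proof of Proposition~\ref{P:small}, the ideal of the isolated point in type $E_6$ contains the annihilator of a scalar generalized Verma module for the Levi subalgebra $2A_2+A_1$. This is also the type of $\l$ in $E_7$ and $E_8$. Induction in stages gives $I_\eta\supseteq J_\lambda$ for some $\lambda$, so $\Phi_\eta$ factors through some $\sU_c$.

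As an $S_3$-module, the multiplicity space of $V(1)$ in $\C[\h\otimes\C^2]$ is $\bigoplus_{i\ge0}\h\otimes(\det\h)^i$, which has no invariants. So $V(1)$ occurs neither in $\sU_c$ nor in $\Phi_\eta(\cW')$.

If $g(\eta)=0$, then $\Phi_\eta(\cW')$ contains $x^2$, $x^3$ and $\partial^2$. Taking commutators, it contains $x^2\partial+x$ and $x\partial^2+\partial$, and hence also
$$x=(x^2\partial+x)+x^3\partial^2-x^2(x\partial^2+\partial).$$
Then $x$ and $\partial$ span a copy of $V(1)$ in it, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For orbits outside \eqref{e:seven} we apply \cite[Theorem 5]{PT}. For the seven orbits, $\cE^\Gamma\cong\C^r\sqcup\C^{r-1}$, and we saw in Section~\ref{S:results} that the first component is an induced family. When $r>1$, so is the second, by Lemma~\ref{L:second}. By \eqref{e:ind}, the ideals in an induced family are induced from ideals $\Ann(M)^\dagger$ with $\dim M=1$, and these are primitive and completely prime \cite{LoQS}.

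In the five cases with $r=1$, exactly one point of $\cE^\Gamma$ is left. It is an isolated reduced point of $\Spec B$, so Proposition~\ref{P:noninduced} applies.
\end{proof}

We can also identify the five ideals. When $r=1$, the subalgebra $\l$ is the maximal Levi subalgebra orthogonal to a fundamental weight $\varpi$. In Bourbaki's numbering, $\varpi$ is $\varpi_4$ in $E_6$, $\varpi_2$ in $F_4$ and $\varpi_5$ in $E_8$.

\begin{Proposition}\label{P:central}
The non-induced ideal for $(E_8,E_6(a_3)+A_1)$ has central character $\rho_\l+\frac56\varpi$. The other four have central character $\rho_\l+\varpi$.
\end{Proposition}

\begin{proof}
Each of the five points is obtained from Proposition~\ref{P:cherednik} and Lemma~\ref{L:restrict}, with one block and $c=1/\max_i\mu_i$. So its ideal contains $J_\lambda$, where $t(\lambda)=c+\frac12$. The weights $\rho_\l\pm s\varpi$ are Weyl group conjugate, so it is enough to show that $t(\varpi)=\pm1$.

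Lemma~\ref{L:restrict} with $\mu=(n)$ gives a 1-dimensional $\cW'$-module with central character $\rho_\l+s\varpi$, where $s\,t(\varpi)=\frac12+\frac1n$. Since $c(e')=0$, there is only one 1-dimensional module. By \cite{PrMF}, its central character in $E_6$, $F_4$ and $E_8$ respectively is
$$\tfrac13\rho,\qquad \tfrac14(\varpi_1+\varpi_2+2\varpi_3+2\varpi_4),\qquad \tfrac15\rho.$$
Comparing squared lengths, with long roots of squared length 2, gives
$$\tfrac92+6s^2=\tfrac{26}3,\qquad \tfrac32+6s^2=\tfrac{39}8,\qquad 15+20s^2=\tfrac{124}5.$$
In each case $s=\pm(\frac12+\frac1n)$, as required.
\end{proof}

\section{Premet's map of irreducible components}\label{S:components}

Premet \cite[Theorem 1.2]{PrCQ} constructed a surjection $\tau$ from the irreducible components of $\cE$ to the irreducible components of the intersections of $S$ with the sheets through $e$. It satisfies $\dim Y\le\dim\tau(Y)$, with equality for some $Y$ in each fibre, and it is $\Gamma$-equivariant \cite[\S6]{BG}. Components for which equality holds are called \emph{large} \cite[\S5.4]{LoOM}.

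For the orbits in \eqref{e:seven}, every sheet through $e$ has rank $r$. So each of the seven has a component that is not large. Combined with \cite[Theorems 1 and 4]{PT}, this shows that an induced orbit lying in a unique sheet has such a component if and only if it appears in \eqref{e:seven}.

The orbit $E_7(a_5)$ in $E_8$ lies in two sheets \cite{dGE}, but its seven large components form three $\Gamma$-orbits. Thus $\tau$ is not injective even on the large components. For $E_8(a_7)$, the four sheets account for all four $\Gamma$-orbits of components, and all 31 components are large.

\end{document}
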